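\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}

\title{Countable Reals in Sheaf Models of Constructive Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about Cantor's theorem that the real numbers are uncountable. Its purpose is to show that the theorem cannot be proved in the intuitionistic set theory {\bf IZF}, whether real numbers are given by Dedekind cuts, by Cauchy sequences or by binary expansions, and not even if these three notions are assumed to agree.

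Our point of departure is the work of van den Berg and Moerdijk \cite{bm2}. They study a realizability model of {\bf CZF} in which every set is \emph{subcountable}, that is, an image of a subset of $\NN$, and they propose to obtain further models by combining realizability with sheaves. Their model validates countable choice, and so its real numbers, although subcountable, are not \emph{countable}: they are not an image of $\NN$ itself.

To see the role of choice, recall Cantor's argument. Given a sequence $e$ of reals, one builds nested intervals, passing at step $n$ to the left or the right third of the current interval so as to avoid $e(n)$. At least one of these moves is always available, but both may be, and one has to select between them. This can be done by excluded middle or, as in \cite{bishop}, by countable choice. No selection is needed to diagonalise against a sequence in $2^\NN$. However, a sequence of reals each of which has a binary expansion need not come with a sequence of expansions.

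Whether Cantor's theorem holds without either principle was a long-standing problem. For the MacNeille reals, whose cuts need not be located, it does \cite{bh19}. For the Dedekind reals the problem was solved by Bauer and Hanson \cite{bauerhanson}, who used a sequence found by Miller \cite{miller} to build a new kind of realizability topos in which they are countable. In that topos the Cauchy reals remain uncountable. Our main result is the following.\footnote{The notions of real number and the principles named in this introduction are defined in Appendix A.}

\begin{theo}\label{main}
There is a non-degenerate localic topos in which the following hold.
\begin{itemize}
\item[(i)] The Dedekind reals are countable, and so is the Hilbert cube $[0,1]^\NN$.
\item[(ii)] Every Dedekind real in $[0,1]$ has a binary expansion. Hence the Cauchy reals coincide with the Dedekind reals, and are countable.
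\item[(iii)] Weak K\"onig's Lemma {\bf (WKL)}, the Lesser Limited Principle of Omniscience {\bf (LLPO)} and Markov's Principle {\bf (MP)} are valid.
\end{itemize}
\end{theo}

As far as we know, this is the first model in which the Cauchy reals are countable, and the first Grothendieck topos in which the Dedekind reals are. For set theory it yields:

\begin{coro}\label{izf}
If {\bf ZF} is consistent, then so is {\bf IZF} together with {\bf (WKL)}, {\bf (LLPO)}, {\bf (MP)}, the statement that every real in $[0,1]$ has a binary expansion, and the statement that the real numbers are countable.
\end{coro}

There is little room for improvement on the logical side. The next omniscience principle, {\bf (WLPO)}, already proves that the Cauchy reals are uncountable. We will see in Section 5 that Brouwer's principle that all real functions are continuous does so too.

The construction uses no recursion theory. The enumeration will be a generic point $x=(x_k)_k$ of a product of Hilbert cubes, and the stages of the model are closed subsets of this product. A real number is locally a continuous function $f(x)$, and to count it we pass to the closed set on which $x_k=f(x)$, for an unused index $k$. As in \cite{miller}, it is a fixed point theorem that prevents these equations from contradicting each other. Two further ingredients are needed. The first is a Grothendieck topology which has these passages among its covers, but creates no real numbers that escape them; we obtain it from a fusion argument. The second is a way of giving a real number an expansion without disconnecting the space. For this we use \emph{two} unused indices, and require that one or the other carries an expansion.

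Since {\bf (WKL)} contradicts Church's Thesis, the model of Theorem \ref{main} is far from recursive mathematics. In Section 6 we show, by taking sheaves over the realizability models of \cite{bm2}, that the Cauchy reals can also be countable when all of them are computable.

\begin{theo}\label{ct}
If {\bf ZF} is consistent, then the countability of the Cauchy reals is consistent with each of the following theories:
\begin{itemize}
\item[(i)] {\bf IZF} with {\bf (MP)} and Church's Thesis for functions {\bf (CT$_f$)};
\item[(ii)] {\bf CZF} with {\bf (MP)}, {\bf (CT$_f$)}, Full separation and the subcountability of all sets.
\end{itemize}
\end{theo}

\section{Essential subsets of the Hilbert cube}

To define the topos of Theorem \ref{main} we need a notion of ``almost all closed sets''. In this section we introduce it and prove the facts about it that will be used. Here and in the next two sections the metatheory is {\bf ZFC}.

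Put $H=[0,1]^\NN$ and $Q=H^\NN$. A point of $Q$ is written $x=(x_k)_{k\in\NN}$, with $x_k\in H$. Let $\LL$ be the lattice of closed subsets of $Q$. For a continuous map $f\colon Q\to H$ and $k\in\NN$ we write
\[ E_k(f)=\{x\in Q : x_k=f(x)\}\in\LL. \]

\begin{defi}
Let $I\subseteq\NN$. A set $K\in\LL$ is \emph{$I$-essential} if it meets $\bigcap_{k\in I}E_k(f_k)$ for every family $(f_k)_{k\in I}$ of continuous maps $Q\to H$.
\end{defi}

In other words, the projection $K\to H^I$ is a universal map in the sense of Holszty\'nski \cite{holsztynski}.

\begin{lemm}\label{essential}
\begin{enumerate}
\item $Q$ is $\NN$-essential.
\item An $I$-essential set is non-empty and is $J$-essential for every $J\subseteq I$. Its closed supersets are $I$-essential.
\item The intersection of a decreasing sequence of $I$-essential sets is $I$-essential.
\item If $K$ is $I$-essential, $k\in I$ and $f\colon Q\to H$ is continuous, then $K\cap E_k(f)$ is $(I\setminus\{k\})$-essential.
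\end{enumerate}
\end{lemm}
\begin{proof}
A family $(f_k)_{k\in\NN}$ is a continuous map $Q\to Q$. As $Q$ is a Hilbert cube, this map has a fixed point by the Brouwer--Schauder theorem, which proves (1). Item (3) follows from the compactness of $Q$, and (2) and (4) are immediate from the definition.
\end{proof}

\begin{defi}
A \emph{condition} is a pair $(K,I)$ in which $I\subseteq\NN$ is infinite and $K$ is $I$-essential. For two conditions and a finite set $F$ we write
\[ (K',I')\le_F(K,I) \quad\Leftrightarrow\quad K'\subseteq K \mbox{ and } F\subseteq I'\subseteq I. \]
A family $\DD\subseteq\LL$ is \emph{large} if it is downwards closed, and for every condition $(K,I)$ and every finite $F\subseteq I$ there is a condition $(K',I')\le_F(K,I)$ with $K'\in\DD$. A property of closed sets holds \emph{for almost all $K$} if it holds throughout some large family.
\end{defi}

\begin{lemm}\label{large}
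\begin{enumerate}
\item Every large family has a non-empty member.
\item The intersection of countably many large families is large.
\item Let $\DD\subseteq\LL$ be downwards closed. Suppose that for almost all $K$ it is true that $K\cap K'\in\DD$ for almost all $K'$. Then $\DD$ is large.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Apply the definition to the condition $(Q,\NN)$.

(2) Let $\DD_0,\DD_1,\ldots$ be large, and let a condition $(K_0,I_0)$ and a finite set $F_0\subseteq I_0$ be given. Recursively choose
\[ (K_{n+1},I_{n+1})\le_{F_n}(K_n,I_n) \quad\mbox{with}\quad K_{n+1}\in\DD_n, \]
and obtain $F_{n+1}$ by adding to $F_n$ a new element of $I_{n+1}$. The set $I=\bigcup_nF_n$ is infinite and is contained in every $I_n$. Therefore every $K_n$ is $I$-essential, and so is $K=\bigcap_nK_n$. Now $(K,I)\le_{F_0}(K_0,I_0)$, and $K$ belongs to every $\DD_n$.

(3) Given $(K_0,I_0)$ and $F$, first choose $(K,I)\le_F(K_0,I_0)$ with $K$ as in the hypothesis. Then choose $(K',I')\le_F(K,I)$ with $K\cap K'\in\DD$, and note that $K\cap K'=K'$.
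\end{proof}

We need two examples of large families. The first is responsible for countability.

\begin{lemm}\label{equation}
Let $f\colon Q\to H$ be continuous. Then almost all $K$ are contained in $E_k(f)$ for some $k$ (depending on $K$).
\end{lemm}
\begin{proof}
Given $(K,I)$ and $F$, pick $k\in I\setminus F$ and pass to $(K\cap E_k(f),I\setminus\{k\})$.
\end{proof}

The second provides binary expansions and paths through trees.

\begin{lemm}\label{lifting}
Let $\pi\colon C\to D$ be a continuous surjection from a compact metric space onto a non-empty closed subset $D$ of $[0,1]$. Let $Y\in\LL$ and let $f\colon Y\to D$ be continuous. Then for almost all $K$ the set $K\cap Y$ is a union of two closed sets, on each of which there is a continuous map $g$ into $C$ with $\pi g=f$.
\end{lemm}
\begin{proof}
We may assume that $C\subseteq H$, and by Tietze's theorem we may extend $f$ to a continuous map $Q\to[0,1]$. Consider
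\[ R=\{(t,u)\in[0,1]\times C : |t-\pi(u)|={\rm dist}(t,D)\}. \]
This is a closed subset of $[0,1]\times H$ which projects onto $[0,1]$. If $(t,u)\in R$ and $t\in D$, then $\pi(u)=t$. For $n\ge1$ let
\[ R_n=\{(t,u)\in[0,1]\times H : (s,u)\in R \mbox{ for some } s \mbox{ with } |s-t|\le 1/n\}. \]
These sets are closed and decreasing, with intersection $R$.

Fix $n$. For $i<n$ put $J_i=[i/n,(i+1)/n]$ and choose $u_i$ with $(i/n,u_i)\in R$. The intervals $J_i$ whose indices have a given parity are pairwise disjoint, and $H$ is convex. So there are continuous maps $\phi_0,\phi_1\colon[0,1]\to H$ such that $\phi_b$ has the constant value $u_i$ on $J_i$ whenever $i\equiv b \pmod 2$. Thus each of them moves only while the other rests, and
\begin{equation}\label{alternate}
(t,\phi_0(t))\in R_n \quad\mbox{or}\quad (t,\phi_1(t))\in R_n \qquad\mbox{for every } t\in[0,1].
\end{equation}

Now let a condition $(K,I)$ and a finite $F\subseteq I$ be given. Pick distinct $k_0,k_1\in I\setminus F$, put $I'=I\setminus\{k_0,k_1\}$, and define
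\[ K_n=\{x\in K : (f(x),x_{k_0})\in R_n \mbox{ or } (f(x),x_{k_1})\in R_n\}. \]
By (\ref{alternate}), the closed set $K_n$ contains $K\cap E_{k_0}(\phi_0f)\cap E_{k_1}(\phi_1f)$, so it is $I'$-essential by Lemma \ref{essential}. Hence so is $K'=\bigcap_nK_n$, and $(K',I')\le_F(K,I)$. Because the $R_n$ decrease, we have $K'=Z_0\cup Z_1$, where
\[ Z_b=\{x\in K : (f(x),x_{k_b})\in R\}. \]
On $Z_b\cap Y$ the map $g(x)=x_{k_b}$ is as required. Finally, the property in the statement is clearly inherited by closed subsets of $K'$.
\end{proof}

\section{The category of sheaves}

We now turn $\LL$ into a site, describe the real numbers in its topos of sheaves, and prove the first part of Theorem \ref{main}. For sheaf semantics we refer to \cite{mm}. A sieve on $Y\in\LL$ is a downwards closed family of closed subsets of $Y$.

\begin{defi}
A sieve $S$ on $Y$ \emph{covers} $Y$ if, for almost all $K$, the set $K\cap Y$ is a finite (possibly empty) union of members of $S$.
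\end{defi}

\begin{prop}
This is a Grothendieck topology on $\LL$, in which $Q$ is not covered by the empty sieve.
\end{prop}
\begin{proof}
Maximal sieves clearly cover. If $Z\subseteq Y$ and $K\cap Y=\bigcup_iW_i$, then $K\cap Z=\bigcup_i(W_i\cap Z)$; so covers are stable under restriction.

For transitivity, suppose that $S$ covers $Y$, and that $T$ is a sieve on $Y$ whose restriction to each $Z\in S$ covers $Z$. For almost all $K$ we can write $K\cap Y=Z_1\cup\ldots\cup Z_n$ with $Z_i\in S$. Given such a $K$, Lemma \ref{large}(2) shows that for almost all $K'$ each $K'\cap Z_i$ is a finite union of members of $T$. Then so is $K\cap K'\cap Y$, and it follows from Lemma \ref{large}(3) that $T$ covers $Y$.

The last claim is Lemma \ref{large}(1).
\end{proof}

We write $\EE$ for the topos of sheaves on this site. It is localic, because $\LL$ is a poset, and it is non-degenerate by the proposition. Its forcing relation has the following properties, which are read off from the definition of the covers.
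\begin{description}
\item[(F1)] If $Y$ is a finite union of closed sets forcing $\phi$, then $Y\Vdash\phi$.
\item[(F2)] If $K\cap Y\Vdash\phi$ for almost all $K$, then $Y\Vdash\phi$.
\item[(F3)] If $q$ ranges over a constant sheaf, such as $2$, $\NN$ or $\QQ$, then $Y\Vdash\exists q\,\phi(q)$ iff for almost all $K$ the set $K\cap Y$ is a finite union of closed sets, each forcing some instance $\phi(q)$.
\item[(F4)] $Y\Vdash\bot$ iff almost all $K$ are disjoint from $Y$. We then call $Y$ \emph{null}.
\end{description}
By {\bf (F2)}, in proving $Y\Vdash\phi$ we may replace $Y$ by $K\cap Y$, with $K$ an arbitrary member of some large family. We refer to this as \emph{shrinking} $Y$.

A continuous function $f\colon Y\to\RR$ determines a Dedekind real $\tilde f$ at stage $Y$. For $Z\subseteq Y$ and $q\in\QQ$ we let
\[ Z\Vdash q<\tilde f \quad\Leftrightarrow\quad \{W\in\LL : W\subseteq Z,\ f>q \mbox{ on } W\} \mbox{ covers } Z, \]
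and we define $Z\Vdash\tilde f<q$ symmetrically. The two cuts are inhabited and rounded, because closed sets are compact. They are disjoint, because the empty set is null. They are located by {\bf (F1)}, because for $p<m<q$ we have $Y=\{f\ge m\}\cup\{f\le m\}$. It is also clear from the definition that $Z\Vdash\tilde f=\tilde g$ if $f=g$ on $Z$, and that $Z\Vdash p\le\tilde f\le q$ if $p\le f\le q$ on $Z$.

In the same way, a continuous map $g\colon Y\to2^\NN$ determines an internal binary sequence $\tilde g$ at stage $Y$, with $\tilde g(n)=b$ forced by the set $\{y\in Y: g(y)(n)=b\}$. The main point is that, locally, there is nothing else.

\begin{prop}\label{reading}
\begin{enumerate}
\item Suppose that $Y$ forces $a$ to be a Dedekind real in $[0,1]$. Then for almost all $K$ there is a continuous $f\colon K\cap Y\to[0,1]$ with $K\cap Y\Vdash a=\tilde f$.
\item Suppose that $Y\Vdash\alpha\in2^\NN$. Then for almost all $K$ there is a continuous $g\colon K\cap Y\to2^\NN$ with $K\cap Y\Vdash\alpha=\tilde g$.
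\end{enumerate}
\end{prop}
\begin{proof}
(1) For each $n$, $Y$ forces that $|a-q|<2^{-n}$ for some rational $q\in[0,1]$. By {\bf (F3)} and Lemma \ref{large}(2), almost all $K$ have the property that, for every $n$, the set $K\cap Y$ is a finite union of closed sets $Z_{n,i}$ with
\[ Z_{n,i}\Vdash|a-q_{n,i}|<2^{-n} \]
for suitable rationals $q_{n,i}\in[0,1]$. Fix such a $K$, together with these data, and write $J_{n,i}=[q_{n,i}-2^{-n},q_{n,i}+2^{-n}]$.

If $J_{n,i}$ and $J_{m,j}$ are disjoint, then $Z_{n,i}\cap Z_{m,j}$ is null. There are only countably many such intersections, so almost all $K'$ are disjoint from all of them. Fix such a $K'$ and put $Y'=K\cap K'\cap Y$. By Lemma \ref{large}(3), it suffices to find $f$ on $Y'$.

For $y\in Y'$, the closed intervals $J_{n,i}$ with $y\in Z_{n,i}$ meet pairwise and become arbitrarily short. So they have exactly one common point $f(y)$, and it lies in $[0,1]$. To see that $f$ is continuous at $y$, fix $n$. The finitely many closed sets $Z_{n,i}$ not containing $y$ miss a neighbourhood of $y$. Any $y'\in Y'$ in this neighbourhood lies in some $Z_{n,i}$ together with $y$, whence $|f(y)-f(y')|\le2^{1-n}$.

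Finally, $Y'\cap Z_{n,i}$ forces both $a$ and $\tilde f$ to lie in $J_{n,i}$. By {\bf (F1)} we get $Y'\Vdash|a-\tilde f|\le2^{1-n}$ for every $n$, and therefore $Y'\Vdash a=\tilde f$.

(2) For almost all $K$ we can write $K\cap Y=Z_{n,0}\cup Z_{n,1}$ for every $n$, with $Z_{n,b}\Vdash\alpha(n)=b$. The sets $Z_{n,0}\cap Z_{n,1}$ are null, so almost all $K'$ miss all of them. On $K\cap K'\cap Y$ these decompositions are then partitions into two closed sets, and they define $g$. Again Lemma \ref{large}(3) completes the argument.
\end{proof}

Each coordinate function $x\mapsto x_k(n)$ on $Q$ determines a global real $e(k)(n)$ in $[0,1]$. As the natural numbers object of $\EE$ is a sum of copies of $1$, these reals assemble into an internal map
\[ e\colon\NN\to[0,1]^\NN. \]

\begin{prop}\label{countable}
In $\EE$ the map $e$ is surjective. Consequently, the Dedekind reals are countable.
\end{prop}
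\begin{proof}
Suppose $Y\Vdash a\in[0,1]^\NN$. By Proposition \ref{reading} and Lemma \ref{large}(2), after shrinking $Y$ there are continuous maps $f_n\colon Y\to[0,1]$ with $Y\Vdash a(n)=\tilde f_n$ for all $n$. Extend them by Tietze's theorem, to obtain a continuous $f\colon Q\to H$. By Lemma \ref{equation}, after shrinking once more we have $Y\subseteq E_k(f)$ for some $k$. Then $f_n(x)=x_k(n)$ on $Y$ for all $n$, and so $Y\Vdash a=e(k)$.

It follows that $[0,1]$ is countable. So are the Dedekind reals, since each has the form $m(2t-1)$ with $m\in\NN$ and $t\in[0,1]$.
\end{proof}

\section{Additional principles}

Parts (ii) and (iii) of Theorem \ref{main} are still to be proved. The first two propositions of this section are applications of Lemma \ref{lifting}.

\begin{prop}\label{binary}
In $\EE$ every Dedekind real in $[0,1]$ has a binary expansion. Hence every Dedekind real is a Cauchy real, and {\bf (LLPO)} holds.
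\end{prop}
\begin{proof}
Suppose $Y\Vdash a\in[0,1]$. After shrinking, $a=\tilde f$ for a continuous $f\colon Y\to[0,1]$. Apply Lemma \ref{lifting} to the surjection
\[ \pi\colon2^\NN\to[0,1],\qquad \pi(\alpha)=\sum_n\alpha(n)2^{-n-1}. \]
By shrinking again and using {\bf (F1)}, we reduce to the case where $f=\pi g$ for a continuous $g\colon Y\to2^\NN$. For each $N$, the set $Y$ is a finite union of closed sets on which the first $N$ digits of $g$ are constant. On each of these $s\le f\le s+2^{-N}$, where $s$ is the corresponding partial sum. So $Y$ forces $\tilde g$ to be a binary expansion of $a$.

Partial sums and rescaling show that all Dedekind reals are Cauchy. The first digit of an expansion of $a$ yields $a\le\frac12$ or $a\ge\frac12$, and {\bf (LLPO)} follows by translating and truncating.
\end{proof}

\begin{prop}
{\bf (WKL)} holds in $\EE$.
\end{prop}
\begin{proof}
Fix an enumeration of the finite binary sequences, so that decidable sets of them become elements of $2^\NN$. Let $D\subseteq2^\NN$ be the closed set of infinite trees. Its complement is the union of countably many basic clopen sets $B_m$, each specifying finitely many values which show either that the set is not a tree, or that it has no node of a certain length.

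Suppose that $Y$ forces $T$ to be a decidable infinite tree. After shrinking, $T=\tilde g$ for a continuous $g\colon Y\to2^\NN$. Each set $g^{-1}(B_m)$ is null, so after shrinking again $g$ takes its values in $D$. Now $D$ is homeomorphic to a closed subset of $[0,1]$, and the projection
\[ \{(S,\alpha)\in D\times2^\NN : \alpha \mbox{ is a path through } S\}\to D \]
is surjective by K\"onig's Lemma. By Lemma \ref{lifting} and {\bf (F1)}, we may therefore assume that there is a continuous $h\colon Y\to2^\NN$ such that $h(y)$ is a path through $g(y)$ for all $y\in Y$. Splitting $Y$ according to the first $N$ digits of $h$, for each $N$, we see that $Y$ forces $\tilde h$ to be a path through $T$.
\end{proof}

\begin{prop}
In $\EE$ we have $\neg\neg(a>0)\to a>0$ for every Dedekind real $a$. In particular, {\bf (MP)} holds.
\end{prop}
\begin{proof}
It suffices to consider $a\in[0,1]$. Suppose $Y\Vdash\neg\neg(a>0)$, where after shrinking $a=\tilde f$. The closed set $\{y\in Y:f(y)=0\}$ forces $a\le0$, so it is null. After shrinking it is empty. By compactness, $f>q$ on $Y$ for some rational $q>0$, and hence $Y\Vdash a>0$.

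For {\bf (MP)}, apply this to $a=\sum_n\alpha(n)2^{-n-1}$.
\end{proof}

\noindent
This completes the proof of Theorem \ref{main}.

\section{Countable reals in set theory}

Every Grothendieck topos carries a model of {\bf IZF} in which $\omega$, power sets and function sets are given by the natural numbers object, the power objects and the exponentials of the topos \cite{fourman}. For a localic topos this is the Heyting-valued universe of \cite{grayson}; in algebraic set theory it arises as the initial algebra for the power class functor \cite{bm2,bm3}. The statements in Theorem \ref{main} all belong to higher-order arithmetic, so they hold in the model carried by $\EE$. As {\bf ZFC} is consistent relative to {\bf ZF}, this proves Corollary \ref{izf}.

We now show that two natural principles cannot be added to the list. The first item below is Cantor's argument. The second applies to every model with countable reals, including that of \cite{bauerhanson}.

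\begin{prop}
The following are provable in {\bf IZF}, and in the internal logic of any topos with a natural numbers object.
\begin{enumerate}
\item If {\bf (WLPO)} holds, then the Cauchy reals are not countable.
\item Let $R$ be the set of Cauchy reals or the set of Dedekind reals. If $R$ is countable, then there is a function $R\to R$ which is unbounded on every non-degenerate interval, and hence nowhere continuous.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By {\bf (WLPO)}, the relation $a\le q$ between Cauchy reals and rationals is decidable. Given a sequence $e$ of Cauchy reals, start from $[0,1]$. At step $n$ pass to the right third of the current interval if $e(n)$ is at most its midpoint, and to the left third otherwise. The limit is a Cauchy real different from every $e(n)$.

(2) Let $e\colon\NN\to R$ be surjective, and put
\[ g(t)=\sum_n\min\bigl(1,\ 2^n\min_{k\le n}|t-e(k)|\bigr). \]
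If $t=e(k)$, then all terms with $n\ge k$ vanish. So $g$ is a function $R\to R$.

Let rationals $p<q$ and a number $N$ be given. Put $\delta=(q-p)/(3N+3)$ and $t_i=p+3i\delta$ for $i\le N+1$. For each such $i$ and each $k\le N$, select a true alternative among $|t_i-e(k)|>\delta$ and $|t_i-e(k)|<3\delta/2$; this involves only finitely many choices. For each $k$ the second alternative is selected for at most one $i$. So some $t_i\in[p,q]$ has distance more than $\delta$ from all of $e(0),\ldots,e(N)$. Then $g(t_i)$ is at least the number of $n\le N$ with $2^n\delta\ge1$, and this number tends to infinity with $N$.
\end{proof}

\begin{rema}
In our model $2^\NN$ is uncountable, as it must be, while its quotient $[0,1]$ is countable. Moreover, $2^\NN$ and $\NN^\NN$ embed in the Hilbert cube, so both are subcountable. As observed in \cite{bauerhanson}, the countability of the Hilbert cube also gives Brouwer's fixed point theorem, by Lawvere's diagonal argument.

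Several ingredients of the construction have a history. Describing the reals of a sheaf topos by continuous functions is classical \cite{fourmanhyland}. The proof of Lemma \ref{large}(2) is a fusion argument of the kind axiomatised in \cite{baumgartner}. Zapletal \cite{zapletal} has used infinite-dimensional compact sets for classical forcing, in order to add an infinitely equal real without adding a Cohen real. Here the fusion orders $\le_F$ serve to define the covers themselves. Since any finite set of unused coordinates can be kept essential, no cover can separate $e(k)(n)=0$ from $e(k)(n)=1$ by a decidable alternative, and this is what blocks diagonalisation.
\end{rema}

\section{Models in which the computable reals are countable}

In this section we prove Theorem \ref{ct}. We work inside one of the two realizability models discussed in \cite[Sections 5 and 6]{bm2}. The first is McCarty's model of {\bf IZF} \cite{mccarty}. The second, which goes back to Friedman, Streicher and Lubarsky, is a model of {\bf CZF}, Full separation, the Regular Extension Axiom and the subcountability of all sets. Both validate countable choice, {\bf (CT$_f$)} and {\bf (MP)}. We call either of them the \emph{ground model}, and write $A$ for its set of Cauchy reals. The following fact is well known.

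\begin{lemm}\label{connected}
In the ground model, every function $g\colon A^m\to\NN$ is constant.
\end{lemm}
\begin{proof}
By changing one variable at a time we may assume that $m=1$. Suppose $g(a)\ne g(b)$. Bisection gives sequences $(a_n)$ and $(b_n)$ with $g(a_n)=g(a)\ne g(b_n)$. They have a common limit $c$, since $A$ is complete by countable choice. Let $c_n=b_n$ if $g(c)=g(a)$, and $c_n=a_n$ otherwise, so that $g(c_n)\ne g(c)$ for all $n$.

Given $\alpha\in2^\NN$, let $y_n=c_j$ if $j\le n$ is least with $\alpha(j)=1$, and $y_n=c$ if there is no such $j$. Then $g(\lim y_n)=g(c)$ iff $\alpha$ is identically zero. This proves {\bf (WLPO)}, which contradicts {\bf (CT$_f$)} by the unsolvability of the halting problem. As equality on $\NN$ is decidable, $g(a)=g(b)$.
\end{proof}

We now adjoin a generic surjection $\NN\to A$, in the manner of \cite{joyaltierney}. Let $P$ be the set of finite sequences from $A$, with $q\le p$ if $q$ extends $p$, and write $*$ for concatenation. We equip $P$ with the topology inductively generated by the following basic covers of a sequence $p$:
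\begin{description}
\item[(C1)] $\{p*a : a\in A\}$;
\item[(C2)] $\{p*s*a : s\in P\}$, for each $a\in A$.
\end{description}
If $q\le p$, then each basic cover of $p$ is refined by a basic cover of $q$. So the sequences covered by a sieve $S$ form the least set which contains $S$, and contains $p$ whenever it contains a basic cover of $p$. Because basic covers are inhabited, so are all covers. In particular, no sequence forces $\bot$.

The Heyting-valued universe over this site will be called the \emph{extension}. Over the first ground model it satisfies {\bf IZF} \cite{grayson}. Over the second, the topology is set-presented, by the set compactness theorem which follows from the Regular Extension Axiom \cite{aczelrathjen}. Heyting-valued models over set-presented topologies satisfy {\bf CZF} \cite{gambino}. Since the sequences forcing any given formula form a set, the verification of Bounded separation applies to all formulas and gives Full separation.

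\begin{lemm}\label{nonew}
If $p$ forces $f$ to be a function $\NN\to\NN$, then $p\Vdash f=\check g$ for a function $g$ in the ground model.
\end{lemm}
\begin{proof}
Fix $k$, and let $S$ be the sieve of those $q\le p$ that force $f(k)=n$ for some $n$. This number $n=n(q)$ is unique, and does not change when $q$ is extended. The sieve $S$ covers $p$. To conclude that $p\in S$, it suffices to show that a sequence $q\le p$ belongs to $S$ whenever one of its basic covers is contained in $S$.

For {\bf (C1)}, the function $a\mapsto n(q*a)$ is constant by Lemma \ref{connected}. So all members of the cover force the same value, and then $q$ does too. For {\bf (C2)}, the function $s\mapsto n(q*s*a)$ has a constant value $n_m$ on each $A^m$. Since $q*s*a*a$ extends $q*s*a$, we have $n_{m+1}=n_m$, and again all members of the cover force the same value.

Thus $p$ decides $f(k)$ for every $k$, and this defines $g$.
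\end{proof}

\begin{proof}[Proof of Theorem \ref{ct}]
By Lemma \ref{nonew}, the extension inherits {\bf (CT$_f$)} and {\bf (MP)} from the ground model.

For $a\in A$ the canonical name $\check a$ is a Cauchy real in the extension. Conversely, a Cauchy real of the extension is the limit of a sequence of rationals with $|q_n-q_m|\le2^{-n}+2^{-m}$. By Lemma \ref{nonew} this sequence locally comes from the ground model, where it satisfies the same inequalities. So every Cauchy real is locally of the form $\check a$. Define $e$ by letting $p\Vdash e(k)=\check a$ whenever $a$ is the $k$th entry of $p$. Then $e$ is total by {\bf (C1)}, and maps onto the Cauchy reals by {\bf (C2)}.

It remains to check subcountability over the second ground model. Let $x$ be a name, and choose in the ground model a surjection $s$ from some $N\subseteq\NN$ onto the domain of $x$. In the extension, the pairs $(n,s(n))$ with $n\in N$ and $s(n)\in x$ form a surjection from a subset of $\NN$ onto $x$.
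\end{proof}

\begin{rema}
Theorem \ref{ct} makes no claim about the Dedekind reals of the extension. We leave open whether all the statements of Theorem \ref{main} can hold in a model of {\bf CZF} in which every set is subcountable.
\end{rema}

\appendix

\section{Real numbers and constructive principles}

For the axioms of {\bf IZF} and {\bf CZF} we refer to \cite[Appendix A]{bm2}. Neither theory includes a choice axiom.

\subsection{Real numbers}

A \emph{Dedekind real} $a$ is a pair of subsets of $\QQ$, membership of which is written $q<a$ and $a<q$. The two subsets are required to be inhabited and disjoint, and in addition:
\begin{description}
\item[Rounded:] $q<a$ iff $q<r<a$ for some $r\in\QQ$, and $a<q$ iff $a<r<q$ for some $r\in\QQ$.
\item[Located:] if $p<q$, then $p<a$ or $a<q$.
\end{description}
The interval $[0,1]$ consists of Dedekind reals. A \emph{Cauchy real} is a Dedekind real $a$ for which there exists a sequence of rationals with $|a-q_n|\le2^{-n}$ for all $n$. The set of these is isomorphic to the usual quotient of the set of Cauchy sequences with a modulus. A \emph{binary expansion} of $a$ is a sequence $\alpha\in2^\NN$ with $a=\sum_n\alpha(n)2^{-n-1}$.

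The reals given by Cauchy sequences without a modulus, and the Cauchy completion of $\QQ$, lie between the Cauchy and the Dedekind reals. So in the model of Theorem \ref{main} they are countable as well.

\subsection{Principles}

\begin{description}
\item[Weak K\"onig's Lemma (WKL)] Every decidable binary tree with nodes of every length has an infinite path.
\item[Weak Limited Principle of Omniscience (WLPO)] For all $\alpha\in2^\NN$,
\[ \forall n\,(\alpha(n)=0)\ \lor\ \neg\forall n\,(\alpha(n)=0). \]
\item[Lesser Limited Principle of Omniscience (LLPO)] For every Dedekind real $a$, either $a\le0$ or $a\ge0$. This implies the more familiar version for binary sequences.
\item[Markov's Principle (MP)] For all $\alpha\in2^\NN$,
\[ \neg\neg\exists n\,(\alpha(n)=1)\ \to\ \exists n\,(\alpha(n)=1). \]
\item[Church's Thesis for functions (CT$_f$)] Every function $\NN\to\NN$ is recursive. The version for total relations used in \cite{bm2} includes countable choice for numbers, and so it implies Cantor's theorem.
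\end{description}

\end{document}
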